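# Global existence and uniqueness of equilibrium in the Kyle model with penalties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the continuous-time Kyle model in which the insider pays a penalty on her trading rate. For quadratic penalties we prove that there is exactly one equilibrium among all path-dependent pricing rules. This holds for every horizon, any number of assets, any square-integrable value, arbitrary flows of private and public information, and stochastic noise volatility and penalty rates. For a two-valued asset we prove existence on every horizon for a wide class of convex penalties, including all powers greater than one, and uniqueness when the penalty is strongly convex.

## 1. Introduction

In the model of Kyle [12] and Back [2], an insider trades at rate $\alpha_t$ in an asset of value $V$. Market makers observe the order flow $dY_t=\alpha_t\,dt+\sigma\,dB_t$ and quote the conditional expectation of $V$. Çetin [4] subtracts a penalty $\int_0^T L(\alpha_t)\,dt$ from the insider's profit.

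**Previous results.**

* Çetin [4, Theorem 5.1] treats $L(a)=ca^2/2$, one asset, constant $\sigma$, and an insider who knows $V$ at time $0$. He constructs an equilibrium with price a function of $(t,Y_t)$ from a fixed point, which he obtains for bounded or Gaussian $V$. The published version [5] covers general distributions by entropic optimal transport. General convex penalties are left open in [4, §6].
* Acciaio and Çetin [1] relate equilibria with quadratic costs to Schrödinger bridges for scalar, possibly killed, diffusion signals. They also study the limit of vanishing cost.
* Qiao and Zhang [15, Theorem 4.1] allow general costs and path-dependent prices. They prove existence and uniqueness when $V$ takes finitely many values, the conjugate of $L$ has a bounded Lipschitz derivative, and **the horizon is small**. Their hypothesis excludes the quadratic penalty.

To my knowledge, uniqueness among all pricing rules on an arbitrary horizon was not known, even in the Gaussian case of [4]. Nor was existence on an arbitrary horizon known for non-quadratic penalties in this model.

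**New results.** Theorem A gives existence and unrestricted uniqueness for quadratic penalties, with no Markov, Gaussian or smallness assumption. The existence statement is itself new for general information flows, stochastic liquidity and general multi-asset penalties. Theorem B solves the convex-penalty problem of [4] for two-valued assets, under mild conditions on $L$. For these assets and penalties it removes the small-horizon condition of [15].

I do not settle non-quadratic penalties when $V$ takes three or more values, and I make no claim about the model without penalties.

**Sources of ideas.** The weak formulation is that of [15]. The variational problem in Theorem A is in the spirit of the transport approach of [3, 5], the causal-transport viewpoint of [7], and De Meyer's zero-sum trading games [6]. Theorem B uses Kruzhkov's doubling of variables [11]. It also uses monotonicity of continuation values in a scalar belief, an idea found in Faingold and Sannikov [8].

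## 2. The model and the theorems

Fix $T>0$ and $d\ge1$. The exogenous data live on a probability space $(\Omega^0,\mathcal F^0,Q^0)$. They are:

* the value $V\in L^2(Q^0;\mathbb R^d)$;
* two arbitrary filtrations $\mathcal G^0_t\subset\mathcal I^0_t\subset\mathcal F^0$, the public news and the insider's information;
* a $\mathcal G^0$-predictable invertible matrix process $\sigma$ with $\sup_t(|\sigma_t|+|\sigma_t^{-1}|)\le\kappa$, where $\kappa$ is a finite random variable.

Let $X$ be the coordinate process on $C_0([0,T];\mathbb R^d)$, with filtration $(\mathcal B_t)$ and Wiener measure $W$. On the product space $\Omega$ put
$$Q=Q^0\otimes W,\qquad \mathcal G_t=\mathcal G_t^0\otimes\mathcal B_t,\qquad \mathcal I_t=\mathcal I_t^0\otimes\mathcal B_t,\qquad \mathcal F_t=\mathcal F^0\otimes\mathcal B_t .$$
The order flow is $Y_t=\int_0^t\sigma_s\,dX_s$. Write $\Omega_n=\{\kappa\le n\}\in\mathcal F_0$. Measurability is understood modulo null sets, and $\int f$ means $\int_0^T f_t\,dt$.

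A **strategy** is a probability $R$ on $\Omega$ with first marginal $Q^0$ such that
$$B_t=X_t-\int_0^t\sigma_s^{-1}\alpha_s\,ds$$
is an $(\mathcal F,R)$-Brownian motion, for some $\mathcal I$-predictable $\alpha$ with $\int|\alpha|^2<\infty$ $R$-a.s. We call $\alpha$ its **rate**. Thus $dY=\alpha\,dt+\sigma\,dB$, with $B$ independent of the exogenous data. The strategy $Q$ means not trading. Lemma 2 below shows that the insider gains nothing from private randomisation or from making her rate a function of $B$.

A **pricing rule** is a $\mathcal G$-predictable process $P$ with $\int|P|^2<\infty$ $Q$-a.s. Given a convex penalty $L_t\ge0$ with $L_t(0)=0$, define
$$K(R)=E_R\int L(\alpha),\qquad J(R,P)=E_R\int (V-P)\cdot\alpha-K(R).$$
The strategy $R$ is **admissible** for $P$ if $K(R)<\infty$ and $E_R\int|P\cdot\alpha|<\infty$. In both theorems, $K(R)<\infty$ implies $E_R\int|V\cdot\alpha|<\infty$.

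Let $P^R$ and $\bar\alpha$ be the conditional expectations of $V$ and $\alpha$ under $dt\otimes R$, given the $\mathcal G$-predictable $\sigma$-field. For a.e. $t$ they equal $E_R[V\mid\mathcal G_t]$ and $E_R[\alpha_t\mid\mathcal G_t]$.

**Definition.** A pair $(P,R)$ is an **equilibrium** if $P=P^R$ $dt\otimes R$-a.e. and $R$ maximises $J(\cdot,P)$ among the strategies admissible for $P$. Pricing rules that agree $dt\otimes Q$-a.e. are identified.

Let $\mathcal N$ be the set of *inconspicuous* strategies, those with $K(R)<\infty$ and $\bar\alpha=0$. Put
$$F(R)=E_R\int V\cdot\alpha-K(R),\qquad F^*=\sup_{R\in\mathcal N}F(R).$$

**Theorem A.** *Let $L_t(a)=\frac12a\cdot\Gamma_ta$, where $\Gamma$ is symmetric and $\mathcal G^0$-predictable, and $\Gamma_t\ge\gamma I$ for a constant $\gamma>0$.*

1. *$F$ has a unique maximiser $R^*$ on $\mathcal N$, and $R^*$ is equivalent to $Q$.*
2. *With $P^*=P^{R^*}$, the pair $(P^*,R^*)$ is an equilibrium, and it is the only one.*
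3. *The equilibrium profit equals both the commitment value and the minimax value:*
$$F^*=J(R^*,P^*)=\max_{K(R)<\infty}J(R,P^R)=\min_P\ \sup_{R\text{ admissible for }P}J(R,P).$$

The insider need not ever learn $V$, and public news may be correlated with $V$. Dynamic signals, default and random announcement times are therefore special cases.

In the **binary model**, $d=1$, $\sigma=1$, $V\in\{0,1\}$ and $Q^0(V=1)=\pi\in(0,1)$. Moreover $\mathcal G^0$ is trivial and $\mathcal I^0_t=\mathcal F^0=\sigma(V)$. Any two values and any constant $\sigma$ reduce to this case by rescaling $L$.

Let $L:\mathbb R\to[0,\infty]$ be convex and lower semicontinuous with $L(0)=0$. Assume that $H(q)=\sup_a(qa-L(a))$ is finite and $C^1$, and put $h=H'$. Then $H\ge0$, $H(0)=h(0)=0$, and $h$ is nondecreasing. We assume:

* **(H1)** $h$ is locally Hölder on $\mathbb R$ and locally Lipschitz on $\mathbb R\setminus\{0\}$.
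* **(H2)** $h(1-p)>h(-p)$ for all $p\in[0,1]$.

Condition (H2) is automatic when $L$ is differentiable at $0$.

**Theorem B.** *In the binary model, assume (H1) and (H2). For every $T$ and $\pi$ there is an equilibrium with bounded trading rate, whose price solves a scalar stochastic differential equation driven by $Y$. If $h$ is globally Lipschitz, that is, if $L$ is strongly convex, it is the only equilibrium.*

Existence covers $L(a)=c|a|^r$ for every $r>1$. Existence and uniqueness cover $L(a)=k|a|+ca^2$ with $0\le k<1/2$, with or without a cap on $|a|$. They also cover the example $L(a)=1-\sqrt{1-a^2}$ of [15].

## 3. Three lemmas on strategies

**Lemma 1.** *A probability $R$ is a strategy if and only if $R=M_T\cdot Q$, where $M_t=E_Q[M_T\mid\mathcal F_t]$ is $\mathcal I_t$-measurable for each $t$ and $M_0=1$. In that case, setting $\alpha=0$ on $\{M=0\}$,*
$$dM_t=M_t\,(\sigma_t^{-1}\alpha_t)\cdot dX_t. \tag{1}$$

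*Proof.* Let $R$ be a strategy and $u=\sigma^{-1}\alpha$. The localised Girsanov theorem [14, §7.2] gives $R\ll Q$, with
$$M_t=\mathbf 1_{\{\int_0^t|u|^2ds<\infty\}}\exp\Big(\int_0^tu\cdot dX-\frac12\int_0^t|u|^2ds\Big).$$
This process is $\mathcal I$-adapted and starts at $1$.

Conversely, martingale representation gives $dM=N\cdot dX$. Since $N$ is the time derivative of $\langle M,X\rangle$, it has an $\mathcal I$-predictable version. It vanishes a.e. on $\{M=0\}$. Put $\alpha=\sigma N/M$ on $\{M>0\}$. Under $R$ the process $M$ is continuous and positive, so $\int|\alpha|^2<\infty$. Girsanov's theorem shows that $R$ is a strategy with rate $\alpha$. ∎

**Lemma 2.** *On some filtered probability space, let $\omega^0$ have law $Q^0$ and be measurable at time $0$. Let $B$ be a Brownian motion and $\beta$ a progressive process with $E\int|\beta|^2<\infty$. Put $X'_t=B_t+\int_0^t\sigma^{-1}\beta\,ds$. Suppose that $E[f(X')\mid\omega^0]$ is $\mathcal I_t^0$-measurable whenever $f$ is bounded and $\mathcal B_t$-measurable.*

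*Then the law $R'$ of $(\omega^0,X')$ is a strategy, and $K(R')\le E\int L(\beta)$. Its rate $\alpha'$ satisfies*
$$E_{R'}\int\eta\cdot\alpha'=E\int\eta(\omega^0,X')\cdot\beta \tag{2}$$
*for all $\mathcal F$-predictable $\eta\in L^2(dt\otimes R')$.*

*Proof.* Pull back the $\mathcal F$-predictable $\sigma$-field by $(\omega^0,X')$. Let $\alpha'(\omega^0,X')$ be the conditional expectation of $\beta$ given this $\sigma$-field. Then (2) holds, and the bound on the penalty is Jensen's inequality.

By (2), the process $X-\int_0^\cdot\sigma^{-1}\alpha'\,ds$ is an $(\mathcal F,R')$-martingale on each $\Omega_n$. By Lévy's theorem it is a Brownian motion. Lemma 1, applied with $\mathcal F^0$ in place of $\mathcal I^0_t$, gives $R'=M_T\cdot Q$ with $M_0=1$.

For $f$ as in the statement, $E_W[fM_t(\omega^0,\cdot)]=E[f(X')\mid\omega^0]$ is $\mathcal I^0_t$-measurable. Since $\mathcal B_t$ is countably generated, martingale convergence along finite partitions shows that $M_t$ is $\mathcal I_t$-measurable. Now apply Lemma 1. ∎

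Next suppose that $L_t-\frac\gamma2|\cdot|^2$ is convex, with $\gamma>0$. Let $R,R'$ be strategies with finite penalty, and put $R^\varepsilon=(1-\varepsilon)R+\varepsilon R'$. By Lemma 1 this is a strategy, and
$$M^\varepsilon=(1-\varepsilon)M+\varepsilon M',\qquad M^\varepsilon\alpha^\varepsilon=(1-\varepsilon)M\alpha+\varepsilon M'\alpha'.$$
Hence $R\mapsto E_R\int\eta\cdot\alpha=E_Q\int M\eta\cdot\alpha$ is affine for every $\mathcal F$-predictable $\eta$, wherever the integral converges absolutely. Strong convexity gives
$$(1-\varepsilon)K(R)+\varepsilon K(R')\ge K(R^\varepsilon)+\frac\gamma2\,\varepsilon(1-\varepsilon)\,E_Q\int\frac{MM'}{M^\varepsilon}|\alpha-\alpha'|^2, \tag{3}$$
with the convention $0/0=0$.

**Lemma 3.** *Assume this strong convexity. Let $\Phi(R)=E_R\int\eta\cdot\alpha-K(R)$, with both terms absolutely convergent at $R$. If $\Phi((1-\varepsilon)R+\varepsilon Q)\le\Phi(R)$ for all $\varepsilon\in(0,1)$, then $R\sim Q$.*

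*Proof.* Use (3) with $R'=Q$, for which $M'=1$ and $\alpha'=0$. After division by $\varepsilon$,
$$\frac\gamma2(1-\varepsilon)\,E_Q\int\frac{M|\alpha|^2}{(1-\varepsilon)M+\varepsilon}\le\Phi(R).$$
Fatou's lemma gives $E_Q\int|\alpha|^2<\infty$. By (1), $M$ is the stochastic exponential of a continuous $Q$-local martingale on $[0,T]$. Hence $M_T>0$. ∎

## 4. Proof of Theorem A

We repeatedly use the identity
$$J(R,P)=F(R)\qquad\text{for }R\in\mathcal N\text{ and }\mathcal G\text{-predictable }P\in L^2(dt\otimes R). \tag{4}$$

### Step 1. The maximiser

Since $V\cdot a\le|V|^2/\gamma+L(a)/2$,
$$F(R)\le TE|V|^2/\gamma-K(R)/2. \tag{5}$$
Also $Q\in\mathcal N$ and $F(Q)=0$. So a maximising sequence $R^j\in\mathcal N$ has bounded penalties, and $E_{R^j}\int|\alpha^j|^2\le C$. Its densities satisfy
$$E_Q[\mathbf 1_{\Omega_n}M^j_T\log M^j_T]=\tfrac12E_{R^j}\Big[\mathbf 1_{\Omega_n}\int|\sigma^{-1}\alpha^j|^2\Big]\le Cn^2,\qquad E_Q[\mathbf 1_{\Omega_n^c}M^j_T]=Q^0(\kappa>n).$$
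They are therefore uniformly integrable, and we may assume that they converge weakly in $L^1(Q)$. The conditions of Lemma 1 define a closed convex set, so the limit is the density of a strategy $R$, with rate $\alpha$.

Let $\eta$ be bounded, $\mathcal F$-predictable and zero outside some $\Omega_n$. Put $S=\int_0^T\eta\cdot dY$. This stochastic integral has bounded quadratic variation, so $E_Qe^{\varepsilon S^2}<\infty$ for some $\varepsilon>0$. The entropy bound and the inequality $xy\le x\log x+e^y$ give $\sup_jE_{R^j}S^2<\infty$. By truncation,
$$E_{R^j}\int\eta\cdot\alpha^j=E_{R^j}S\longrightarrow E_RS=E_R\int\eta\cdot\alpha. \tag{6}$$

Take $\eta=\Gamma\alpha\,\mathbf 1_{D_n}$, where $D_n=\{|\alpha|+|\Gamma|\le n,\ \kappa\le n\}$. Then
$$K(R^j)\ge E_{R^j}\int\big(\eta\cdot\alpha^j-\tfrac12\eta\cdot\Gamma^{-1}\eta\big)\longrightarrow E_R\int L(\alpha)\mathbf 1_{D_n}.$$
Letting $n\to\infty$ gives $K(R)\le\liminf_jK(R^j)$.

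The convergence $E_{R^j}\int\eta\cdot\alpha^j\to E_R\int\eta\cdot\alpha$ now extends to every $\mathcal F$-predictable $\eta$ with $|\eta_t|\le\xi\in L^2(Q^0)$. Indeed, by Cauchy–Schwarz, the contribution of $\{\kappa\vee\xi>n\}$ tends to zero uniformly in $j$. Taking $\eta$ bounded and $\mathcal G$-predictable shows that $R\in\mathcal N$. Taking $\eta=V$ then shows that $F(R)=F^*$.

The set $\mathcal N$ is convex and contains $Q$. By Lemma 3, every maximiser is equivalent to $Q$. By (3), two maximisers have the same rate $dt\otimes Q$-a.e., so they coincide by (1). This proves part 1.

### Step 2. The key inequality

We claim that every strategy with $K(R)<\infty$ satisfies
$$J(R,P^R)\le F^*-E_R\int L(\bar\alpha). \tag{7}$$

The idea is to replace the order flow by its innovation process. Under $R$, put
$$\beta=\alpha-\bar\alpha,\qquad X'_t=X_t-\int_0^t\sigma^{-1}\bar\alpha\,ds=B_t+\int_0^t\sigma^{-1}\beta\,ds.$$
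The process $X'$ is $\mathcal G$-adapted. For bounded $\mathcal B_t$-measurable $f$, the variable $f(X')M_t$ is thus $\mathcal I_t$-measurable. Its integral in the path variable against $W$ is $E_R[f(X')\mid\omega^0]$, which is therefore $\mathcal I^0_t$-measurable. Lemma 2 applies and yields a strategy $R'$.

If $\eta$ is bounded and $\mathcal G$-predictable, so is $\eta(\omega^0,X')$. Hence (2) gives $E_{R'}\int\eta\cdot\alpha'=0$.

Since $\Gamma$ is $\mathcal G$-predictable, conditioning gives
$$K(R)=E_R\int L(\beta)+E_R\int L(\bar\alpha),\qquad E_R\int P^R\cdot\alpha=E_R\int P^R\cdot\bar\alpha=E_R\int V\cdot\bar\alpha.$$
Thus $K(R')<\infty$ and $R'\in\mathcal N$. Using Lemma 2 with $\eta=V$,
$$J(R,P^R)+E_R\int L(\bar\alpha)=E_R\int\big(V\cdot\beta-L(\beta)\big)\le F(R')\le F^*.$$

### Step 3. Existence

Since $R^*\sim Q$ and $P^*\in L^2(dt\otimes R^*)$, the process $P^*$ is a pricing rule. The strategy $R^*$ is admissible for it, and $J(R^*,P^*)=F^*$ by (4).

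Let $R$ be admissible for $P^*$. Put $R^\varepsilon=(1-\varepsilon)R^*+\varepsilon R$ and $P^\varepsilon=P^{R^\varepsilon}$. The process $P^\varepsilon$ is square integrable under $R^\varepsilon$, hence under both $R^*$ and $R$. By (7), concavity of $J(\cdot,P^\varepsilon)$, and (4),
$$F^*\ge J(R^\varepsilon,P^\varepsilon)\ge(1-\varepsilon)J(R^*,P^\varepsilon)+\varepsilon J(R,P^\varepsilon)=(1-\varepsilon)F^*+\varepsilon J(R,P^\varepsilon).$$
So $J(R,P^\varepsilon)\le F^*$.

Let $\rho$ be the density of $dt\otimes R$ with respect to $dt\otimes R^*$ on the $\mathcal G$-predictable $\sigma$-field. It exists because $R\ll Q\sim R^*$. Bayes' formula gives
$$P^\varepsilon=\frac{(1-\varepsilon)P^*+\varepsilon\rho P^R}{1-\varepsilon+\varepsilon\rho}.$$
Hence $P^\varepsilon\to P^*$ a.e. as $\varepsilon\to0$. Moreover
$$|P^\varepsilon\cdot\alpha|\le|P^*\cdot\alpha|+|P^R\cdot\alpha|\in L^1(dt\otimes R).$$
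Dominated convergence gives $J(R,P^*)\le F^*$. So $(P^*,R^*)$ is an equilibrium.

### Step 4. Uniqueness

Let $P$ be any pricing rule, and put $\tau_n=T\wedge\inf\{t:\int_0^t|P|^2ds\ge n\}$. The density $M^*_{\tau_n}$ defines a strategy $R_n$ with rate $\alpha^*\mathbf 1_{[0,\tau_n]}$, which agrees with $R^*$ up to time $\tau_n$. It is admissible for $P$ by Cauchy–Schwarz. Since $R^*$ is inconspicuous and $\tau_n\uparrow T$,
$$J(R_n,P)=E_{R^*}\int_0^{\tau_n}\big(V\cdot\alpha^*-L(\alpha^*)\big)dt\longrightarrow F^*.$$
Thus $\sup_RJ(R,P)\ge F^*$ for every pricing rule. Together with (7) and Step 3, this proves part 3.

If $(P,R)$ is an equilibrium, then
$$F^*\le J(R,P)=J(R,P^R)\le F^*-E_R\int L(\bar\alpha).$$
So $\bar\alpha=0$, and $F(R)=F^*$ by (4). Hence $R=R^*$. Since $R^*\sim Q$, also $P=P^*$ $dt\otimes Q$-a.e. ∎

## 5. Two consequences

In [4] a strategy is adapted to $(V,B)$, and it is admissible if $E[\int(P^2+\alpha^2)\mid V=v]<\infty$ for each $v$. Optimality is required for each $v$. Uniqueness transfers to that formulation.

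**Corollary 4.** *Let $d=1$, let $\sigma$ and $\Gamma=c$ be constant, let $\mathcal G^0$ be trivial, and let $\mathcal I_t^0=\mathcal F^0=\sigma(V)$. Then*
$$\frac{dR^*}{dQ}=\exp\frac{VY_T-\phi(Y_T)-\Psi(V)}{c\sigma^2}, \tag{8}$$
*where $(\phi,\Psi)$ solves the Schrödinger system of [4, 5]. Every equilibrium in the sense of [4] in which not trading is admissible has law $R^*$ and price $P^*$. This remains true if prices may depend on the whole past of $Y$.*

*Proof.* Here $K(R)$ is $c\sigma^2$ times the relative entropy of $R$ with respect to $Q$, and $E_R\int V\alpha=E_R[VY_T]$. A strategy with finite penalty lies in $\mathcal N$ exactly when $X$ has law $W$.

By the chain rule for entropy, $dR^*/dQ$ is a function of $(V,Y_T)$. The law of $(V,Y_T)$ solves the entropic transport problem between the law of $V$ and $N(0,\sigma^2T)$, with the integrable cost $(v-y)^2/2$. The standard factorisation of its solution [16] gives (8), and the marginal constraints are the Schrödinger system.

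That system expresses $\phi$ as a multiple of a log-Laplace transform, so $\phi$ is convex. Being finite a.e., it is finite everywhere, and it has an affine minorant. Thus $M^*_t$ is a positive smooth function of $(t,Y_t)$ on $[0,T)\times\mathbb R$, for a.e. value of $V$. The rate $\alpha^*$ is locally Lipschitz in $Y_t$. By the Yamada–Watanabe theorem, $R^*$ is realised by a strategy adapted to $(V,B)$.

Now let $(P,\beta)$ be an equilibrium as in the statement, so that $E_Q\int P^2<\infty$. Each type earns at least $0$, whence
$$E\Big[\int\beta^2\,\Big|\,V\Big]\le\frac4{c^2}E\Big[\int(V-P)^2\,\Big|\,V\Big].$$
The right side is integrable because prices are rational. Lemma 2 gives a strategy $R$ with $P=P^R$, and $J(R,P)$ is at least the ex ante equilibrium profit.

Since $E_{R^*}\int P^2=E_Q\int P^2<\infty$, almost every type may deviate to $\alpha^*$. By (4), the ex ante equilibrium profit is at least $F^*$. As in Step 4, (7) gives $R=R^*$ and $P=P^*$. ∎

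The comparative statics in $\lambda$ below were computed in [4] for Gaussian $V$.

**Corollary 5.** *In Theorem A, replace $\Gamma$ by $\lambda\Gamma$ with $\lambda>0$.*

1. *The insider's profit $F^*(\lambda)$ is convex and nonincreasing in $\lambda$. Her gain before penalties is nonincreasing.*
2. *Her expected penalty tends to $0$ as $\lambda\to\infty$. It also tends to $0$ as $\lambda\to0$ if $E\int|\sigma|^2<\infty$.*
3. *Her profit cannot fall if $\mathcal I^0$ is enlarged, and cannot rise if $\mathcal G^0$ is enlarged within $\mathcal I^0$.*

*Proof.* Put $G(R)=E_R\int V\cdot\alpha$, and let $K$ refer to $\lambda=1$. Then $F^*(\lambda)=\max_{\mathcal N}(G-\lambda K)$, which is convex and nonincreasing. Let $G_\lambda,K_\lambda$ be the values at the maximiser. For $\lambda<\mu$, optimality gives
$$\lambda(K_\lambda-K_\mu)\le G_\lambda-G_\mu\le\mu(K_\lambda-K_\mu),$$
so both differences are nonnegative.

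Next, $\lambda K_\lambda\le2(F^*(\lambda/2)-F^*(\lambda))$. By (5), $F^*(\lambda)\to0$ as $\lambda\to\infty$. For $R\in\mathcal N$, the process $X$ is a $\mathcal G$-Brownian motion. If $E\int|\sigma|^2<\infty$, then $G(R)=E_R[V\cdot Y_T]$ is bounded on $\mathcal N$ by Cauchy–Schwarz. So $F^*(0+)$ is finite, and part 2 follows.

Finally, $\mathcal N$ grows with $\mathcal I^0$ and shrinks with $\mathcal G^0$. ∎

## 6. Proof of Theorem B: existence

In the binary model $Y=X$. A strategy is a pair of laws $R^0,R^1\ll W$, one for each type $v\in\{0,1\}$. It is optimal exactly when each $R^v$ is optimal for its type.

**Lemma 6 (verification).** *Let $P$ be a pricing rule with values in $[0,1]$. Suppose that, under $W$,*
$$dU_t=-H(v-P_t+Z_t)\,dt+Z_t\,dY_t,\qquad U_T=0, \tag{9}$$
*with $U$ bounded. Put $q=v-P+Z$. If the stochastic exponential of $\int_0^\cdot h(q)\,dY$ defines a law with finite expected penalty, that law is the unique optimum for type $v$.*

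*Proof.* Under any law with rate $\alpha$ and finite expected penalty,
$$U_t+\int_0^t\big((v-P)\alpha-L(\alpha)\big)ds=U_0+\int_0^tZ\,dB-\int_0^t\big(H(q)+L(\alpha)-q\alpha\big)ds.$$
The left side is dominated by an integrable variable. The last integrand is nonnegative and vanishes exactly when $\alpha=h(q)$. Localise, take expectations, and use dominated and monotone convergence. The payoff equals $U_0-E\int(H(q)+L(\alpha)-q\alpha)$, and the claim follows from (1). ∎

We seek continuation values $u^v(t,x)$ depending on the log-odds $x$ of the price $p(x)=e^x/(1+e^x)$.

### The pointwise equation

For $z=(p,w^0,w^1)\in[0,1]\times[0,\infty)^2$, define
$$\Theta_z(r)=r-h(1-p-rw^1)+h(-p+rw^0).$$
This function is continuous, and
$$\Theta_z(r')-\Theta_z(r)\ge r'-r\qquad\text{for }r'\ge r. \tag{10}$$
It has a unique zero $\delta=\delta(z)$, which is positive by (H2). Put
$$q^1=1-p-\delta w^1,\qquad q^0=-p+\delta w^0,\qquad\alpha^v=h(q^v),\qquad b=\tfrac12(\alpha^0+\alpha^1),$$
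$$g^1=H(q^1)+b\delta w^1,\qquad g^0=H(q^0)-b\delta w^0.$$
Thus $\delta=\alpha^1-\alpha^0$. Let $\Lambda=\max_{[-1,1]}|h|$.

**Lemma 7.** *There is $m>0$ such that, for all $z$,*
$$|q^v|\le1,\qquad|\alpha^v|\le\Lambda,\qquad|g^v|\le2\Lambda,\qquad\frac m{1+w^0+w^1}\le\delta\le2\Lambda.$$
*All these functions are Hölder on bounded sets, and $\delta$ is locally Lipschitz on $(0,1)\times[0,\infty)^2$.*

*Proof.* Since $\delta>0$, we have $q^0<q^1$. Hence $-p\le q^0<q^1\le1-p$ and $\delta(w^0+w^1)<1$. This gives the upper bounds.

By (H2) and compactness, there is $m>0$ with $h(1-p-m)-h(-p+m)\ge m$ for all $p\in[0,1]$. So either $\delta(w^0+w^1)>m$ or $\delta\ge m$. This gives the lower bound.

By (10), $|\delta(z)-\delta(z')|\le|\Theta_{z'}(\delta(z))-\Theta_z(\delta(z))|$. Hölder continuity then follows from (H1).

Fix a point with $0<p<1$. If $q^v=0$ there, then $\delta w^v=|v-p|>0$. So on a small neighbourhood, for each $v$, either $h$ is Lipschitz on the range of $q^v$, or $w^v\ge c>0$.

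Take $z,z'$ in this neighbourhood with $e=\delta(z')-\delta(z)\ge0$. Then
$$q^1(z')-q^1(z)\le C|z-z'|-ew^1,\qquad q^0(z)-q^0(z')\le C|z-z'|-ew^0,$$
and
$$e=\big[h(q^1(z'))-h(q^1(z))\big]+\big[h(q^0(z))-h(q^0(z'))\big].$$
If $e\le C|z-z'|/c$, we are done. Otherwise each bracket is nonpositive if $w^v\ge c$, and at most $C'|z-z'|$ in the Lipschitz case. In all cases $e\le C''|z-z'|$. ∎

### Gradient estimates

The next lemma is proved by Kruzhkov's method [11].

**Lemma 8.** *Let $u\in C^{1,2}([0,T]\times\mathbb R)$ be bounded and satisfy $u_\tau=Au_{xx}+g$ and $u(0,\cdot)=0$, where $A(\tau,x)>0$ is bounded.*

1. *If $|g|\le\mu A(1+|u_x|)^2$, then $|u_x|\le e^{2k\|u\|_\infty}$ with $k=9\mu+2$.*
2. *If $g(\tau,x)=g_0(x)$ wherever $u_x>0$, with $g_0$ nonincreasing, then $u_x\le0$.*

*Proof.* Write $\langle x\rangle=\sqrt{1+x^2}$. Its first two derivatives are bounded by $1$. Let $0<\varepsilon\le1$.

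(1) Put $\psi(r)=k^{-1}\log(1+ke^{2k\|u\|_\infty}r)$. Then $\psi''=-k(\psi')^2$, and $\psi'\ge1$ wherever $\psi\le2\|u\|_\infty$. Suppose that
$$u(\tau,y)-u(\tau,x)-\psi(y-x)-\varepsilon\langle x\rangle-\varepsilon\langle y\rangle$$
has a positive supremum over $\tau\in[0,T]$ and $x\le y$. It is attained at a point with $\tau>0$, $x<y$ and $\psi'\ge1$.

There $u_{xx}(y)\le\psi''+\varepsilon$ and $-u_{xx}(x)\le\psi''+\varepsilon$. Also $1+|u_x|\le3\psi'$ at both $x$ and $y$. Hence
$$0\le u_\tau(y)-u_\tau(x)\le\big(A(x)+A(y)\big)(\psi')^2(-k+1+9\mu)<0,$$
a contradiction. Letting $\varepsilon\to0$ gives $u_x\le\psi'(0)=e^{2k\|u\|_\infty}$. The same argument applies to $-u$.

(2) Suppose that
$$u(\tau,y)-u(\tau,x)-2\varepsilon(y-x)-\varepsilon\langle x\rangle-\varepsilon\langle y\rangle-\varepsilon(2\|A\|_\infty+1)\tau$$
has a positive supremum over the same set. It is attained at a point with $\tau>0$ and $x<y$. There $u_x\ge\varepsilon$ at both $x$ and $y$, while $u_{xx}(y)\le\varepsilon$ and $-u_{xx}(x)\le\varepsilon$. Hence
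$$\varepsilon(2\|A\|_\infty+1)\le u_\tau(y)-u_\tau(x)\le2\varepsilon\|A\|_\infty+g_0(y)-g_0(x)\le2\varepsilon\|A\|_\infty,$$
a contradiction. Now let $\varepsilon\to0$. ∎

### The parabolic system

**Proposition 9.** *There are $u^0,u^1\in C^{1,2}([0,T]\times\mathbb R)$, bounded together with $u^v_t,u^v_x,u^v_{xx}$, such that $u^1_x\le0\le u^0_x$ and*
$$u^v_t+\tfrac12\delta^2u^v_{xx}-b\delta u^v_x+H(q^v)=0,\qquad u^v(T,\cdot)=0. \tag{11}$$
*Here $\delta,b,q^v$ are evaluated at $z=(p(x),u_x^0,-u_x^1)$.*

*Proof.* In the variable $\tau=T-t$, the system reads
$$u^v_\tau=Au^v_{xx}+g^v,\qquad A=\delta^2/2,\qquad u^v|_{\tau=0}=0. \tag{12}$$
Fix $N>0$ and put $\chi(w)=\min(w^+,N)$. We first solve (12) with the coefficients evaluated at $(p(x),\chi(u_x^0),\chi(-u^1_x))$.

*The truncated system.* Given a bounded, uniformly Hölder pair $y=(y^0,y^1)$, evaluate $A$ and $g^v$ at $(p(x),\chi(y^0),\chi(-y^1))$. By Lemma 7 they are uniformly Hölder, and
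$$\frac{m^2}{2(1+2N)^2}\le A\le2\Lambda^2,\qquad|g^v|\le2\Lambda.$$
By Schauder theory [13, Theorem IV.5.1], the linear problem (12) has a unique bounded classical solution, with bounded Hölder derivatives $u_\tau,u_x,u_{xx}$. The maximum principle gives $|u^v|\le2\Lambda T$. Lemma 8(1) then bounds $|u_x^v|$ independently of $y$.

The function $f=u^v_x$ is a weak solution of $f_\tau=(Af_x+g^v)_x$. It remains one if we extend $f$ and $g^v$ by zero, and $A$ by a constant, to $\tau<0$. The De Giorgi–Nash estimate [13, Theorem III.10.1] bounds its parabolic Hölder norm, with some exponent $\nu$, by some constant $C_0$. Neither $\nu$ nor $C_0$ depends on $y$.

So $y\mapsto(u_x^0,u_x^1)$ preserves the ball of radius $C_0$ in this Hölder space. The ball is convex and compact for locally uniform convergence. The map is continuous on it, by the Schauder bounds and uniqueness for the linear problem. The Schauder–Tychonoff theorem gives a fixed point.

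*Signs.* Where $u^1_x>0$, the truncated $w^1$ is zero, so $g^1=H(1-p(x))$. This function is nonincreasing in $x$, and Lemma 8(2) gives $u_x^1\le0$. Where $u^0_x<0$, we have $-g^0=-H(-p(x))$, which is also nonincreasing. Lemma 8(2), applied to $-u^0$, gives $u_x^0\ge0$.

*Removing the truncation.* The two equations have the same coefficient $A$. Hence $D=u^0-u^1$ satisfies
$$D_\tau=AD_{xx}+g^0-g^1,\qquad|D|\le4\Lambda T,\qquad D_x=|u_x^0|+|u_x^1|.$$
Lemma 7 gives $\delta\ge m/(1+D_x)$, so
$$|g^0-g^1|\le4\Lambda\le8\Lambda m^{-2}A(1+D_x)^2.$$
By Lemma 8(1), $D_x$ is bounded by a constant depending only on $\Lambda,m,T$. If $N$ exceeds this constant, the truncation is inactive. ∎

### The equilibrium

Regard $\delta,b,\alpha^v,q^v$ as functions of $(t,x)$. They are bounded and continuous. By Lemma 7 and Proposition 9, $\delta$ is bounded away from zero and is locally Lipschitz in $x$, uniformly in $t$.

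A scalar stochastic differential equation with bounded measurable drift and a bounded, Lipschitz, uniformly positive diffusion coefficient has a pathwise unique strong solution [17]. By localisation, the same holds under $W$ for
$$dx_t=\delta(t,x_t)\big(dY_t-b(t,x_t)\,dt\big),\qquad x_0=\log\frac\pi{1-\pi}. \tag{13}$$

Put $P_t=p(x_t)$. Let $M^v$ be the stochastic exponential of $\int_0^\cdot\alpha^v(t,x_t)\,dY_t$, and let $R^v=M^v_T\cdot W$. Then
$$\log(M^1_t/M^0_t)=\int_0^t\delta\,(dY-b\,ds)=x_t-x_0.$$
By Bayes' formula, $P_t$ is the conditional probability that $V=1$. So the price is rational.

By Itô's formula and (11), $U_t=u^v(t,x_t)$ solves (9) with $Z=\delta u^v_x$, and $v-P+Z=q^v$. The penalty $L(\alpha^v)=q^v\alpha^v-H(q^v)$ is bounded. By Lemma 6, each $R^v$ is optimal. This proves existence. ∎

**Remark.** For $L(a)=c|a|^r$ with $r\ne2$, this equilibrium is not inconspicuous. Indeed, $\bar\alpha=p\alpha^1+(1-p)\alpha^0$ is continuous in $(t,x)$. At $t=T$ it equals $ph(1-p)+(1-p)h(-p)$, which is nonzero for $p\in(0,1)\setminus\{1/2\}$. Moreover $x_t$ has full support for $t>0$. The construction in [4], which imposes inconspicuousness, therefore cannot produce this equilibrium.

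## 7. Proof of Theorem B: uniqueness

Let $h$ be $\ell$-Lipschitz. Then $L(a)-a^2/(2\ell)$ is convex, $0\le H(q)\le\ell q^2/2$, and
$$H(q')-H(q)-h(q)(q'-q)\ge\frac{(h(q')-h(q))^2}{2\ell}. \tag{14}$$

For a process $Z$, put $\|Z\|^2_{\mathrm{BMO}}=\sup_t\big\|E_t\int_t^TZ^2ds\big\|_\infty$, where $E_t$ denotes conditional expectation given $\mathcal B_t$. We use two standard results.

* A scalar backward equation with bounded terminal value and a continuous generator bounded by $C(1+z^2)$ has a solution with $U$ bounded [10]. Itô's formula for $e^{cU}$, with $c$ large, shows that $Z\in\mathrm{BMO}$.
* If $\beta\in\mathrm{BMO}$, the stochastic exponential of $\int_0^\cdot\beta\,dY$ defines a law equivalent to $W$. The BMO norms under the two laws are equivalent [9, Chapters 2–3].

Let $(P,R)$ be any equilibrium. Below, $C$ may depend on this equilibrium, but not on the times $s,t$.

### Step 1. The backward equations

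By Lemma 3, $R\sim Q$. Hence $P_t=p(x_t)$ a.e., where now
$$x_t=\log\frac\pi{1-\pi}+\log\frac{M_t^1}{M_t^0}.$$
Let $(U^v,Z^v)$ be a solution of (9) for this $P$, with $U^v$ bounded. Put $\tilde q^v=v-P+Z^v$ and $\beta^v=h(\tilde q^v)$.

Both processes are in BMO, and $L(\beta^v)\le\ell(\tilde q^v)^2$. So Lemma 6 applies, and $\beta^v$ is the rate of $R^v$. All four processes $\tilde q^v,\beta^v$ are in BMO under each of $W,R^0,R^1$. With $\tilde\delta=\beta^1-\beta^0$ and $\tilde b=(\beta^0+\beta^1)/2$,
$$dx_t=\tilde\delta_t(dY_t-\tilde b_t\,dt). \tag{15}$$

### Step 2. Comparison with Proposition 9

Evaluate the functions of Section 6 at $(t,x_t)$, and put
$$\Delta^v_t=U^v_t-u^v(t,x_t),\qquad\zeta^v=Z^v-\tilde\delta u^v_x.$$
Then
$$\tilde q^1=1-p-\tilde\delta w^1+\zeta^1,\qquad\tilde q^0=-p+\tilde\delta w^0+\zeta^0.$$
Hence $|\Theta_z(\tilde\delta)|\le\ell(|\zeta^0|+|\zeta^1|)$. By (10) and the boundedness of $w^v$,
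$$|\tilde\delta-\delta|+|\tilde q^v-q^v|+|\beta^v-\alpha^v|\le C|\zeta|. \tag{16}$$

Itô's formula and (11) give $d\Delta^v=\Xi^v\,dt+\zeta^v\,dY$, where
$$\Xi^v=H(q^v)-H(\tilde q^v)-\tfrac12(\tilde\delta^2-\delta^2)u^v_{xx}+(\tilde b\tilde\delta-b\delta)u^v_x.$$
Since $\delta,b,q^v$ are bounded, (16) yields
$$|\Xi|\le C_1(|\zeta|+|\zeta|^2). \tag{17}$$
To absorb the quadratic term, we need $\Delta$ to be small.

### Step 3. If $\Delta_s=0$, then $|\Delta_t|\le C(s-t)^{1/4}$ for $t\le s$

The process $S=U^1-U^0+Y$ satisfies
$$dS=(\tilde q^1-\tilde q^0)\,dY-\big(H(\tilde q^1)-H(\tilde q^0)\big)dt.$$
By (14), its drift is at least $\tilde\delta^2/(2\ell)$ under $R^1$, and at most $-\tilde\delta^2/(2\ell)$ under $R^0$.

Write $E^v$ for expectation under $R^v$, and recall that $D=u^0-u^1$ is nondecreasing in $x$. Since $\Delta_s=0$, we have $S_s=Y_s-D(s,x_s)$. Therefore
$$\frac1{2\ell}(E^1_t+E^0_t)\int_t^s\tilde\delta^2dr\le(E_t^1-E_t^0)[Y_s-Y_t]-(E_t^1-E_t^0)[D(s,x_s)].$$

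The conditional likelihood ratio of $R^1$ to $R^0$ on $[t,s]$ is $e^{x_s-x_t}$. Hence
$$(E_t^1-E_t^0)[D(s,x_s)]=E_t^0\big[(e^{x_s-x_t}-1)\big(D(s,x_s)-D(s,x_t)\big)\big]\ge0.$$
Also $|E^v_t[Y_s-Y_t]|\le E_t^v\int_t^s|\beta^v|\,dr\le C\sqrt{s-t}$. It follows that
$$E^v_t\int_t^s\tilde\delta^2dr\le C\sqrt{s-t}\qquad\text{for all }t\le s.$$

Thus $\tilde\delta\mathbf 1_{[t,s]}$ has BMO norm at most $C(s-t)^{1/4}$ under $R^0$ and $R^1$, and hence under $W$. By (15) and Cauchy–Schwarz,
$$E_t|x_s-x_t|\le C(s-t)^{1/4}$$
under each of the three laws.

Since $H\ge0$, the process $U^v$ is a $W$-supermartingale. Under $R^v$, its drift is minus the running payoff, and $(v-P)\beta^v-L(\beta^v)\le H(v-P)\le\ell/2$. Hence
$$E^W_t[u^v(s,x_s)]\le U^v_t\le E^v_t[u^v(s,x_s)]+\ell(s-t)/2.$$
Since $u^v$ is Lipschitz, the claim follows.

### Step 4. Conclusion

By Step 3 there is $\theta>0$, independent of $s$, such that $\Delta_s=0$ implies $2C_1|\Delta_t|\le1/2$ for $(s-\theta)^+\le t\le s$. For such $t$, Itô's formula under $W$ and (17) give
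$$E|\Delta_t|^2+E\int_t^s|\zeta|^2dr\le2C_1E\int_t^s|\Delta|(|\zeta|+|\zeta|^2)\,dr\le E\int_t^s|\zeta|^2dr+2C_1^2\int_t^sE|\Delta|^2dr.$$
By Gronwall's lemma, $\Delta=0$ on $[(s-\theta)^+,s]$.

Starting from $\Delta_T=0$, finitely many such steps give $\Delta\equiv0$, and hence $\zeta=0$. By (16), $\beta^v_t=\alpha^v(t,x_t)$, so $x$ solves (13). By pathwise uniqueness, $(P,R)$ is the equilibrium of Section 6. ∎
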